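\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tC}{\widetilde{C}}

\begin{document}

\title{Plane curves missing a positive proportion of lines over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgarli, Ghioca and Yip proved that the rational points of an irreducible plane curve of degree $d\geq 2$ over $\F_q$ miss at least one line once $q\gg d^6$. We show that they miss at least $q^2/6$ lines once $q\gg g^2+d^3$, where $g$ is the geometric genus, provided that the curve is not strange. For strange curves we give a lower bound of the best possible order. Both results apply whenever $q\gg d^4$. The term $g^2$ is optimal up to logarithms, since we construct smooth blocking curves of degree $q^{1/4+o(1)}$ for all large squares $q$. We also construct smooth blocking curves of degree $O(\sqrt{q\log q})$ for all large $q$.
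\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\F_q$ be a finite field of characteristic $p$. An $\F_q$-line is \emph{skew} to a set $S\subseteq\bP^2(\F_q)$ if it contains no point of $S$. We write $t_0(S)$ for the number of skew lines, so that $S$ is a \emph{blocking set} exactly when $t_0(S)=0$. For a plane curve $C$ over $\F_q$, we put $t_0(C)=t_0(C(\F_q))$ and call $C$ \emph{blocking} if $t_0(C)=0$.

Asgarli, Ghioca and Yip \cite[Theorem 1.2]{AGY23} proved that an irreducible curve of degree $d\geq4$ is not blocking if $q\geq(d-1)^2(d-2)^4$. When $q=p^n$ with $n\leq4$, they relaxed this to $q\geq4(d-1)^2(d-2)^2$ \cite[Theorem 3.3]{AGY23}. These statements provide one skew line. By contrast, for reflexive curves of \emph{fixed} degree, Entin's Chebotarev theorem \cite{E21} shows that a positive proportion of the lines are skew as $q\to\infty$; see also \cite[Section 3]{AGY25}. This suggests the following problem.

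\begin{question}
How large must $q$ be, in terms of $C$, for a positive proportion of the $\F_q$-lines to be skew to $C(\F_q)$?
\end{question}

A curve is \emph{strange} if the tangent lines at all its smooth points have a point in common. Its \emph{order of contact} is its intersection multiplicity with the tangent line at a general point. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $c\geq1$ with the following property. Let $C$ be a geometrically irreducible plane curve over $\F_q$ of degree $d\geq2$ and geometric genus $g$.
\begin{enumerate}
\item[(a)] If $C$ is not strange and $q\geq c(g^2+d^3)$, then $t_0(C)\geq q^2/6$.
\item[(b)] If $C$ is strange with order of contact $r$, and $q\geq c(r^2g^2+d^3)$, then $t_0(C)\geq q^2/(3r)$.
\end{enumerate}
\end{thm}

For curves of small genus, the degree may thus be of order $q^{1/3}$. In terms of the degree alone, we obtain the next statement.

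\begin{cor}\label{cor:degree}
Let $C$ be an irreducible plane curve of degree $d\geq2$ over $\F_q$, where $q\geq2cd^4$. Then $t_0(C)\geq q^2/(3d)$. If $C$ is smooth, or if $p>d$, then $t_0(C)\geq q^2/6$.
\end{cor}

The constant $1/6$ cannot be raised above $1/3$, which by \cite{E21} is the limiting proportion of skew lines for reflexive cubics. The factor $1/r$ in Theorem~\ref{thm:main}(b) and the factor $1/d$ in Corollary~\ref{cor:degree} are both necessary.

\begin{ex}
Let $\F_r\subseteq\F_q$, and let $C$ be the strange rational curve $y=x^r$. The additive map $x\mapsto x^r-ax$ is bijective on $\F_q$ unless $a$ is a nonzero $(r-1)$-th power, in which case its image has $q/r$ elements. Hence $t_0(C)=q(q-1)/r$.
\end{ex}

Our next result shows that $g^2$ cannot be replaced by $g^{2-\eps}$ in Theorem~\ref{thm:main}(a), nor $d^4$ by $d^{4-\eps}$ in Corollary~\ref{cor:degree}, even for smooth curves.

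\begin{thm}\label{thm:square}
For every sufficiently large square $q$, there is a smooth blocking curve over $\F_q$ of degree greater than $1$ and at most $O(q^{1/4}(\log q)^{3/2})$.
\end{thm}

Over prime fields, \cite[Theorem 1.7]{AGY23} gives smooth blocking curves of degree at most $4p^{3/4}+1$ for infinitely many $p$, and a heuristic in that paper predicts irreducible examples of degree $p^{1/2+\eps}$. We confirm the prediction with smooth curves, over all large fields.

\begin{thm}\label{thm:all}
For every sufficiently large $q$, there is a smooth blocking curve over $\F_q$ of degree greater than $1$ and at most $\sqrt{2q\log q}+6$.
\end{thm}

By B\'ezout's theorem, the blocking sets in these two theorems contain no line. Several problems remain open. We do not know the best constant in Theorem~\ref{thm:main}(a), or whether the term $d^3$ can be lowered. For nonsquare $q$, our results only place the least degree of a nonlinear smooth blocking curve between the orders $q^{1/4}$ and $\sqrt{q\log q}$. The constant $c$ is effective, but we have not computed it, so the explicit bounds of \cite{AGY23} remain preferable for small $d$.

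The background to our proof is the theory of minimal blocking sets with fewer than $3(q+1)/2$ points. Sz\H{o}nyi \cite{Sz97} proved that they meet every line in $1$ modulo $p$ points. Sziklai \cite{Szi08} proved that their shortest secants meet them in sublines, and his recent preprint \cite{Szi26} addresses their linearity. Sz\H{o}nyi and Weiner proved stability theorems that allow a small proportion of skew lines when $q$ is prime \cite{SW12}, and far fewer for general $q$ \cite{SW14}. We do not assume any of these results. Instead, we show directly that sublines persist when a small proportion of the lines are skew, in every characteristic. On a curve, sublines give many collinear quadruples with the same cross-ratio. B\'ezout's theorem forces most of these to move in two-dimensional families, which we control through the tangent lines of the curve.

\subsection*{Structure of the paper}
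Section~\ref{sect:prelims} collects facts about tangent lines and vector fields. Section~\ref{sect:sublines} finds sublines in point sets with few skew lines, and Section~\ref{sect:quadruples} studies collinear quadruples on a curve. These are combined in Section~\ref{sect:main} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:degree}. Section~\ref{sect:constructions} contains the proofs of Theorems~\ref{thm:square} and~\ref{thm:all}.

\section{Preliminaries and lemmata}\label{sect:prelims}

\subsection{Basic definitions}
All implied constants are absolute, and geometric arguments take place over $\Fb$. We represent points and lines by vectors, and use the products $u\cdot v$ and $u\times v$. We write $u^{[s]}$ for the coordinatewise $s$-th power of $u$. The dual plane has coordinates $X=(X_0,X_1,X_2)$, and the lines through a point $P$ form the line $P^\perp=\{P\cdot X=0\}$ in it. A \emph{secant} of a finite set $S$ is a line containing at least two points of $S$.

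Until Section~\ref{sect:constructions}, unless stated otherwise, $C=\{F=0\}$ is a geometrically irreducible plane curve over $\F_q$ of degree $d\geq2$ and geometric genus $g$, with normalization $\tC$. It has at most $d^2/2$ singular points, with at most $d^2$ points of $\tC$ above them. By the Hasse--Weil bound, the number $n$ of its smooth $\F_q$-points satisfies
\begin{equation}\label{eq:weil}
q+1-2g\sqrt q-d^2\leq n\leq q+1+2g\sqrt q.
\end{equation}

\subsection{Tangent lines}
Let $\gamma=(x,y,1)$ be the generic point of $C$. We may assume that $x$ is a separating variable, and we denote $d/dx$ by a dot. The tangent line at $\gamma$ is the nonconstant vector $\gamma\times\dot\gamma=(-\dot y,1,x\dot y-y)$. Let $r\geq1$ be the largest power of $p$ such that
\[
\gamma\times\dot\gamma=\tau^{[r]}\quad\text{for some }\tau\in\F_q(C)^3.
\]
Then $\dot\tau\neq0$. As the middle entry of $\tau$ is $1$, we also have $\tau\times\dot\tau\neq0$. The number $r$ is the inseparable degree of the Gauss map, so it does not depend on the coordinates. Part (a) below is the order of contact theorem of Hefez and Kleiman \cite{HK85}, in the form that we need.

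\begin{lem}\label{lem:tangents}
\begin{enumerate}
\item[(a)] The order of contact of $C$ is $\max(r,2)$. Suppose $r>1$, and expand $\gamma$ and $\tau$ at a general point $P$ in the parameter $t=x-x(P)$. Then
\begin{equation}\label{eq:contact}
\tau(t_1)^{[r]}\cdot\gamma(t_2)=(t_1-t_2)^r\,U(t_1,t_2)
\end{equation}
for a power series $U$ with nonzero constant term.
\item[(b)] If $C$ is strange, then $p\leq r\leq d$ and $rg\leq d^2$.
\item[(c)] If $r>1$ and $C$ is not strange, then all but finitely many tangent lines meet $C$ transversally at some smooth point.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $r=1$, then $\dot\tau\neq0$ gives $\ddot y\neq0$, so the order of contact is $2$. Let $r>1$. The left side of \eqref{eq:contact} equals $(\tau(t_1)-\tau(t_2))^{[r]}\cdot\gamma(t_2)$, so \eqref{eq:contact} holds with $U(0,0)=(\dot\tau^{[r]}\cdot\gamma)(P)$. If $\dot\tau^{[r]}\cdot\gamma$ were identically zero, then $\gamma$ would be proportional to $(\tau\times\dot\tau)^{[r]}$. This would make $x$ a $p$-th power, which it is not.

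(b) Move the common point of the tangent lines to $[1:0:0]$. In the new coordinates, $dy=0$ and the tangent line is $(0,1,-y)$. Thus $r>1$ and $y$ is an $r$-th power. By (a), $r\leq d$. The function field is generated by $x$ and $y^{1/r}$, which have degrees at most $d$ and $d/r$. Riemann's inequality \cite[Corollary 3.11.4]{St09} gives $g\leq(d-1)(d/r-1)$.

(c) Every point lies on only finitely many tangent lines. By (a), all but finitely many tangent lines therefore meet $C$ only at smooth points, with multiplicities $1$ or $r$. Suppose that infinitely many of them cut out divisors $rD_i$ on $\tC$. The $r$-torsion of the Jacobian is finite, so infinitely many $D_i$ are linearly equivalent. Among the corresponding lines, choose three nonconcurrent ones, with equations $l_0,l_1,l_2$. Then $l_1/l_0$ and $l_2/l_0$ are $r$-th powers which generate $\Fb(C)$, a contradiction.
\end{proof}

\subsection{Point-line incidences and vector fields}
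For a set $S\subseteq\bP^2(\F_q)$ of $n$ points, put
\[
b(S)=1-n+\sum_{\ell\text{ secant}}(|S\cap\ell|-1).
\]
Summing $|S\cap\ell|-1$ over all $\F_q$-lines gives
\begin{equation}\label{eq:b}
b(S)=t_0(S)+q(n-q-1).
\end{equation}

A \emph{vector field of degree $k$} is a triple $f$ of forms of degree $k$ in $\Fb[X]$ with $X\times f\neq0$. It is \emph{tangent to $S$} if $P\cdot X$ divides $P\cdot f$ for every $P\in S$. It is \emph{primitive} if the entries of $X\times f$ have no common factor.

Over the complex numbers, the next lemma follows from the inequalities of du Plessis and Wall \cite{dPW99}. We give the standard vector bundle argument, using the exact sequence from \cite{Sch03}, to show that the characteristic plays no role.

\begin{lem}\label{lem:field}
If $b(S)<(n-1)^2/4$, then some vector field of degree $k\leq(n-1)/2$ is tangent to $S$ and satisfies $k(n-1-k)\leq b(S)$.
\end{lem}

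\begin{proof}
On the dual plane, let $\cE$ be the kernel of the map
\[
T_{\bP^2}(-1)\longrightarrow\bigoplus_{P\in S}\cO_{P^\perp},\qquad f\longmapsto(P\cdot f)_P.
\]
It is reflexive, hence locally free of rank $2$. By the Euler sequence, nonzero sections of $\cE(k)$ are represented by vector fields of degree $k$ tangent to $S$.

We claim that $c_1(\cE)=1-n$ and $c_2(\cE)=b(S)$. This holds for $S=\emptyset$. Suppose $P\in S$ lies on $\nu$ secants, and let $\cE'$ be the bundle of $S\setminus\{P\}$. Restriction to $P^\perp$ gives an exact sequence
\[
0\longrightarrow\cE'(-1)\longrightarrow\cE\longrightarrow\cO_{P^\perp}(1-\nu)\longrightarrow0.
\]
Indeed, a restricted field is tangent to $P^\perp$ and vanishes at the $\nu$ secants. At each of these points, the local radial field shows that the last map is surjective. Thus adding $P$ lowers $c_1$ by $1$ and raises $c_2$ by $\nu-1$. It also raises $b$ by $\nu-1$, which proves the claim.

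Let $j=\lfloor(n-1)/2\rfloor$ and $\delta=j-(n-1)/2$. By the Riemann--Roch theorem,
\[
\chi(\cE(j))=(\delta+1)(\delta+2)+(n-1)^2/4-b(S)>0.
\]
The space $H^2(\cE(j))$ is dual to $H^0(\cE(n-4-j))$, and $n-4-j\leq j$. Hence $H^0(\cE(j))\neq0$. Let $k$ be least with $H^0(\cE(k))\neq0$. A nonzero section of $\cE(k)$ has finitely many zeros, so $0\leq c_2(\cE(k))=b(S)-k(n-1-k)$.
\end{proof}

\section{Point sets with few skew lines}\label{sect:sublines}

In this section, $S\subseteq\bP^2(\F_q)$ has $n$ points, and $f$ is a primitive vector field of degree $k$ tangent to $S$. We assume that $1\leq k<q$ and $n>3k$.

We will use the following observation. If a triple $w$ of forms of equal degree satisfies $\det(X,f,w)=0$, then $w=\alpha X+\beta f$ with \emph{forms} $\alpha$ and $\beta$. Indeed, such rational functions exist, and the identities $w\times f=\alpha(X\times f)$ and $X\times w=\beta(X\times f)$ show that they have no denominators. In particular, if $\deg w<k$, then $w$ is a multiple of $X$.

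The first step of the next proof is the classical bound for the number of invariant lines of a vector field; see \cite{P01}.

\begin{lem}\label{lem:power}
After adding a multiple of $X$ to $f$, the entries of $f$ become $p$-th powers.
\end{lem}

\begin{proof}
Let $J$ be the Jacobian matrix of $f$. For $P\in S$, write $P\cdot f=(P\cdot X)h_P$. Differentiating, we find that along $P^\perp$,
\begin{equation}\label{eq:jac}
P\cdot Jw=h_P\,(P\cdot w)\quad\text{for every vector }w.
\end{equation}
Hence the form $\det(X,f,Jf)$, of degree $3k<n$, vanishes on every $P^\perp$. It is therefore zero, and $Jf=\alpha X+\beta f$ for some forms $\alpha,\beta$. Also $JX=kf$ by Euler's identity.

At a general point of $P^\perp$, the vectors $X$ and $f$ are a basis of the plane $\{w:P\cdot w=0\}$. The matrix $J$ has trace $\beta$ on this plane, and acts on the quotient as $h_P$ by \eqref{eq:jac}. Thus $h_P=\operatorname{tr}J-\beta$ along $P^\perp$. Replacing $f$ by $f-(\operatorname{tr}J-\beta)X$, we may assume that $(P\cdot X)^2$ divides $P\cdot f$ for all $P\in S$.

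Now $P\cdot X$ divides $P\cdot\partial_if$, so $\det(X,f,\partial_if)$ vanishes on every $P^\perp$. Its degree is $2k<n$, so it is zero, and $\partial_if=\mu_iX$. For $i\neq j$, the identity $\partial_i\partial_jf=\partial_j\partial_if$ shows that $\mu_je_i-\mu_ie_j$ is a multiple of $X$, where $e_0,e_1,e_2$ is the standard basis. This vector has a zero coordinate, so it is zero. Thus all partial derivatives of $f$ vanish.
\end{proof}

From now on, write $f=\phi^{[s]}$, where $s>1$ is a power of $p$ chosen as large as possible. Then $s\leq k<q$, and $\partial_i\phi\neq0$ for some $i$. We call a secant $\ell$ \emph{short} if the cross-ratio of any four distinct points of $S\cap\ell$ lies in $\F_s$, and \emph{long} otherwise. The proof of (b) below adapts a count that Sziklai \cite{Szi26} carries out for blocking sets.

\begin{prop}\label{prop:sublines}
\begin{enumerate}
\item[(a)] Every point of $S$ lies on at most $\min(k+1,2q/s)$ secants.
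\item[(b)] At least $n-2k$ points $P\in S$ satisfy
\[
\sum_{\ell\ni P\text{ long}}(|S\cap\ell|-3)\leq\Bigl(2-\frac2s\Bigr)k.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) At a secant, both $X$ and $f$ are orthogonal to two points of $S$, so $X\times f=0$. Since $f$ is primitive, $X\times f$ does not vanish identically on $P^\perp$. This gives the bound $k+1$.

Secants are defined over $\F_q$, so they are also zeros of $X^{[q]}\times f=(X^{[q/s]}\times\phi)^{[s]}$. If this vanished identically on $P^\perp$, then $f$ would be a polynomial multiple of $X^{[q]}$ there. Since $k<q$, it would vanish on $P^\perp$, contrary to primitivity. This gives the bound $(q+k)/s\leq2q/s$.

(b) For $P\in S$, write $P^{[1/s]}\cdot\phi=(P\cdot X)\eta_P$, where $\deg\eta_P=k/s-1$. Choose $i$ with $\partial_i\phi\neq0$. If $\eta_P$ vanishes on $P^\perp$, then so does $P\cdot(\partial_i\phi)^{[s]}$, and hence so does $\det(X,f,(\partial_i\phi)^{[s]})$. This determinant has degree at most $2k$. It is nonzero, because a nonzero triple of $p$-th powers is not a multiple of $X$. So at least $n-2k$ points $P$ satisfy $\eta_P|_{P^\perp}\neq0$. Fix one of them.

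Let $\ell$ be a secant through $P$, and let $j_\ell$ be the order of $\eta_P|_{P^\perp}$ at $\ell$. Choose coordinates with $P=(0,1,0)$ and $\ell=(0,0,1)$, and set $X_2=1$. The other points of $S\cap\ell$ have the form $(1,z,0)$. For each of them, $X_0+zX_1$ divides
\begin{equation}\label{eq:local}
\frac{X_0f_1-X_1f_0}{X_1}=X_0X_1^{s-1}\eta_P^s-\phi_0^s.
\end{equation}
The monomial $X_0^{1+sj_\ell}X_1^{s-1}$ occurs in the first term and cannot occur in the second. Consequently $|S\cap\ell|-1\leq s(j_\ell+1)$.

If $j_\ell=0$, the lowest homogeneous part of \eqref{eq:local} is $a_0X_0^s+a_1X_0X_1^{s-1}+a_2X_1^s$ with $a_1\neq0$. All the numbers $z$ then satisfy $a_0z^s+a_1z=a_2$, so they lie in an affine $\F_s$-line, and $\ell$ is short. A long secant therefore has $j_\ell\geq1$, and
\[
|S\cap\ell|-3\leq s(j_\ell+1)-2\leq(2s-2)j_\ell.
\]
Since $\sum_\ell j_\ell\leq k/s$, the result follows.
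\end{proof}

\section{Collinear quadruples on a plane curve}\label{sect:quadruples}

An ordered quadruple of distinct collinear points can be written as $([u],[v],[u+v],[u+\lambda v])$, where $\lambda\neq0,1$ is its cross-ratio. The quadruples on $C$ with cross-ratio $\lambda$ are thus parametrized by
\[
Z_\lambda=\{[u:v]\in\bP^5:\ u\times v\neq0,\ F(u)=F(v)=F(u+v)=F(u+\lambda v)=0\}.
\]
The map $Z_\lambda\to C\times C$ given by the first two points has finite fibers. Hence every component of $Z_\lambda$ has dimension at most $2$, and those of dimension $2$ dominate $C\times C$. We call a quadruple \emph{flexible} if it lies on a component of dimension $2$, and \emph{rigid} otherwise.

\subsection{Rigid quadruples}

\begin{lem}\label{lem:rigid}
A set of $n$ smooth points of $C$ contains at most $3d^3n$ rigid quadruples with a given cross-ratio.
\end{lem}

\begin{proof}
A fiber of either projection $Z_\lambda\to C$ is open in an intersection of three surfaces of degree $d$ in $\mathbb{A}^3$. By B\'ezout's theorem, it has at most $d^3$ isolated points. So the components of dimension $0$ contribute at most $d^3n$ quadruples.

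Consider the components of dimension $1$ on which the first projection is nonconstant. Their points in a general fiber are distinct and isolated in that fiber, so their separable degrees over $C$ add up to at most $d^3$. They therefore have at most $d^3$ points above each smooth point of $C$. The same holds for the second projection, and on each component of dimension $1$ at least one projection is nonconstant.
\end{proof}

\subsection{Flexible quadruples}

\begin{lem}\label{lem:cross}
If $C$ has a flexible quadruple with cross-ratio $\lambda$, then $r\geq3$ and $\lambda\in\F_r$.
\end{lem}

\begin{proof}
Take a general point $P\in C$ and put $t=x-x(P)$. Since $Z_\lambda$ dominates $C\times C$, there is $z\neq0$, algebraic over $\Fb((t))$, such that $\gamma(0)+\zeta\gamma(t)$ lies on $C$ for both $\zeta\in\{z,\lambda z\}$. Unless $\zeta$ specializes to $-1$ at $t=0$, this point specializes to $P$, and then
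\begin{equation}\label{eq:mu}
(1-\mu)\gamma(0)+\mu\gamma(t)=\gamma(\mu t),\qquad\mu=\zeta/(1+\zeta).
\end{equation}
At most one of $z$ and $\lambda z$ specializes to $-1$. So three distinct collinear points of $C$ specialize to $P$, and the order of contact is at least $3$. By Lemma~\ref{lem:tangents}(a), $r\geq3$.

Take the dot product of \eqref{eq:mu} with $\tau(0)^{[r]}$ and with $\tau(t)^{[r]}$. By \eqref{eq:contact}, both $\mu^{r-1}$ and $(1-\mu)^{r-1}$ specialize to $1$, and hence so does $\zeta^{r-1}$. This conclusion also holds when $\zeta$ specializes to $-1$. Comparing $\zeta=z$ with $\zeta=\lambda z$ gives $\lambda^{r-1}=1$.
\end{proof}

Put $r_0=|\F_r\cap\F_q|$ if $r>1$, and $r_0=2$ if $r=1$. By Lemma~\ref{lem:cross}, flexible quadruples of $\F_q$-points have at most $r_0-2$ different cross-ratios. For smooth points $P,P'\in C(\F_q)$, we call $P'$ a \emph{partner} of $P$ if some flexible quadruple of $\F_q$-points begins with $P,P'$.

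\begin{prop}\label{prop:partners}
Suppose that $C$ is not strange. All but $O((g+d)^2)$ smooth points $P\in C(\F_q)$ have at most
\[
\frac{q}{r_0-1}+O\bigl((g+d)\sqrt q\bigr)
\]
partners.
\end{prop}

\begin{proof}
We may assume that some $Z_\lambda$ has a component $\Sigma$ of dimension $2$, so that $r\geq3$. We use $\gamma,\tau$ on the first factor of $\tC\times\tC$ and $\gamma',\tau'$ on the second. Define
\[
\theta=\tau^{[r]}\cdot\gamma',\quad\theta'=\tau'^{[r]}\cdot\gamma,\quad
\sigma=(\tau\times\dot\tau)\cdot\tau',\quad\sigma'=(\tau'\times\dot\tau')\cdot\tau.
\]
The entries of $\gamma$ are linearly independent over $\Fb$. So are those of $\tau$, because $C$ is not strange. Hence these four functions are nonzero, and we may set
\[
h=-\frac{\theta}{\theta'}\left(\frac{\theta\sigma'}{\theta'\sigma}\right)^r\in\F_q(C\times C).
\]
This function does not depend on $\lambda$ or $\Sigma$. Write the generic point of $\Sigma$ as $[\gamma:z\gamma']$, and let $L=\Fb(\Sigma)$.

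\medskip
\textbf{Step 1.} \emph{We have $z^{r-1}=h$.}

The line joining $\gamma$ and $\gamma'$ is the generic line of the plane, so it meets $C$ transversally in $d$ nonconstant smooth points. In particular, the tangent lines at these points are distinct. Moreover, $L$ is separable over $\Fb(C\times C)$, so the derivations $\partial=\partial/\partial x$ and $\partial'=\partial/\partial x'$ extend to $L$.

Apply $\partial'$ to the equations $F(\gamma+z\gamma')=F(\gamma+\lambda z\gamma')=0$. We find that the tangent lines at the third and fourth points of the quadruple meet at $\partial'(z\gamma')$, which lies on the tangent line at $\gamma'$. Dividing both vectors by $z$ and applying $\partial$, we find that they meet at $\partial(z^{-1}\gamma)$, which lies on the tangent line at $\gamma$. So all four tangent lines are concurrent. The value of $\tau$ at the third point is therefore proportional to $\tau+w\tau'$ for some $w\in L^*$. As that point lies on its own tangent line,
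\begin{equation}\label{eq:zw}
z\theta+w^r\theta'=0.
\end{equation}

Choose a nonzero derivation $\delta=a\partial+a'\partial'$, with $a,a'\in L$, that kills the $x$-coordinate of the third point. It then kills the value of every function on $C$ at that point. Hence $\delta$ maps each of $\gamma+z\gamma'$ and $\tau+w\tau'$ to a multiple of itself. Taking determinants with $\gamma,\gamma'$ and with $\tau,\tau'$, respectively, we obtain
\[
a\theta=a'z\theta',\qquad a\sigma=a'w\sigma'.
\]
Thus $w=z\theta'\sigma/(\theta\sigma')$, and \eqref{eq:zw} becomes $z^{r-1}=h$.

\medskip
\textbf{Step 2.} \emph{The function $h$ has a simple zero along a curve dominating both factors.}

By Lemma~\ref{lem:tangents}(c), there are infinitely many pairs $(P,P')$ such that the tangent line at $P$ meets $C$ transversally at $P'$. Each $P$ and each $P'$ occurs in only finitely many pairs. Hence the zero divisor of $\theta$ has a component $\Delta$ which dominates both factors and on which $\theta'$ does not vanish identically.

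Consider a point $(P,P')\in\Delta$ at which $\theta'\neq0$ and $\gamma,\dot\gamma,\gamma',\dot\gamma'$ are regular. Then
\begin{equation}\label{eq:simple}
\theta(P,\cdot)\text{ has a simple zero at }P'.
\end{equation}
Otherwise $\tau(P)^{[r]}$ would be orthogonal to $\gamma(P')$ and $\dot\gamma(P')$, hence proportional to $\tau(P')^{[r]}$, forcing $\theta'(P,P')=0$.

Let $v$ be the valuation along $\Delta$, extended to $L$. It is trivial on both copies of $\Fb(C)$, and $v(\theta)=1$, $v(\theta')=0$. In particular, $v(h)\equiv1\pmod r$. Write $F(\gamma+T\gamma')=\sum_{j=1}^{d-1}F_jT^j$, so that $v(F_j)\geq0$ and
\begin{equation}\label{eq:newton}
F_1+F_2z+\dots+F_{d-1}z^{d-2}=0.
\end{equation}
Since $F_1=\nabla F(\gamma)\cdot\gamma'$ and $F_{d-1}=\nabla F(\gamma')\cdot\gamma$, we have $v(F_1)=1$ and $v(F_{d-1})=0$. Thus $v(z)\geq0$, and so $v(h)\geq1$. Along $\Delta$, the line joining $\gamma$ and $\gamma'$ is tangent at $\gamma$, so $v(F_j)\geq1$ for $j<r$. If $v(h)=(r-1)v(z)>1$, then $F_1$ would be the unique term of least valuation in \eqref{eq:newton}, which is impossible. Hence $v(h)=1$.

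\medskip
\textbf{Step 3.} \emph{Specializing the first point.}

Put $m=g+d$. The derivative of a function of degree $j$ on $\tC$ has degree at most $2j+2g+2d$. So the entries of $\gamma,\dot\gamma,\tau,\dot\tau$ have degree $O(m)$. Choose an effective divisor $N$ on $\tC\times\tC$, a sum of $O(m)$ fibers of the two projections, that bounds the poles of these entries on both factors and the poles of $\theta,\theta',\sigma,\sigma'$. Let $D\sim5N$ be the sum of $N$ and the four effective divisors $N+\operatorname{div}\theta,\dots,N+\operatorname{div}\sigma'$.

Write $\deg$ for the intersection number with the sum of one fiber of each projection. If $\Delta$ has multiplicity $e$ in $D$, then $e\deg\Delta\leq\deg D=O(m)$. The adjunction formula gives $-\Delta^2\leq2+(2g-2)\deg\Delta\leq2g\deg\Delta$. Therefore
\[
\Delta\cdot(D-e\Delta)=5N\cdot\Delta-e\Delta^2=O(m^2).
\]
So, above all but $O(m^2)$ points $P$, there is a point of $\Delta$ lying on no other component of $D$. At this point $h/\theta$ and $\theta'$ are units. By \eqref{eq:simple}, the function $h_P=h(P,\cdot)$ has a simple zero. Also, $\{P\}\times\tC$ meets $D$ in $O(m)$ points, which include all zeros and poles of $h_P$.

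Let $P$ be such a point, smooth and $\F_q$-rational. The Kummer cover $Y^{r_0-1}=h_P$ of $\tC$ is geometrically irreducible, and has genus $O(r_0m)$ by the Riemann--Hurwitz formula. If $P'$ is a partner of $P$ with $(P,P')\notin D$, then Step 1 gives $h_P(P')=z_0^{r-1}$ for some $z_0\in\F_q^*$. Since $r_0-1$ divides both $r-1$ and $q-1$, the cover has $r_0-1$ rational points above $P'$. The Hasse--Weil bound for the cover completes the proof.
\end{proof}

\section{Low degree plane curves have many skew lines}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=c^{-1/2}$, which we take to be small. In both cases $g\leq\eps\sqrt q$ and $d^3\leq\eps^2q$. If $C$ is strange, its order of contact is the number $r$ of Section~\ref{sect:prelims}, by Lemma~\ref{lem:tangents}.

Let $S$ be the set of smooth $\F_q$-points of $C$, and let $n=|S|$. By \eqref{eq:weil}, $n=q+O(\eps q)$. At most $d^2q$ lines over $\F_q$ pass through a singular $\F_q$-point, so \eqref{eq:weil} and \eqref{eq:b} give
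\begin{equation}\label{eq:t0}
t_0(C)\geq b(S)-2gq^{3/2}-d^2q.
\end{equation}
Define $k$ by Lemma~\ref{lem:field} if $b(S)<(n-1)^2/4$, and put $k=(n-1)/2$ otherwise. In either case,
\begin{equation}\label{eq:bk}
k\leq(n-1)/2\quad\text{and}\quad b(S)\geq k(n-1-k).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
k\geq0.22\,q\ \text{ in case (a)},\qquad k\geq(1-O(\eps))\frac{q}{r+2}\ \text{ in case (b)}.
\end{equation}

Granting the claim, in case (a) we get $t_0(C)\geq(0.22\cdot0.78-O(\eps))q^2\geq q^2/6$. In case (b), we have $rg\leq\eps\sqrt q$ and $r\leq d$, so the terms subtracted in \eqref{eq:t0} are $O(\eps q^2/r)$. Hence
\[
t_0(C)\geq\left(\frac{r(r+1)}{(r+2)^2}-O(\eps)\right)\frac{q^2}{r}\geq\left(\frac38-O(\eps)\right)\frac{q^2}{r}\geq\frac{q^2}{3r}.
\]
It remains to prove \eqref{eq:claim}. We may assume that $k<q/4$, so that some vector field $f$ of degree $k$ is tangent to $S$.

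\medskip
\textbf{Step 1.} \emph{Reduction to a primitive field.}

Let $G$ be the greatest common divisor of the entries of $X\times f$. The triple $(X\times f)/G$ is orthogonal to $X$, so it equals $X\times f'$ for a primitive field $f'$ of degree $k'=k-\deg G$. As $f-Gf'$ is a multiple of $X$, the field $f'$ is tangent to $S'=\{P\in S:P\cdot X\nmid G\}$. The size $n'$ of $S'$ satisfies
\begin{equation}\label{eq:saturate}
n'-k'\geq n-k.
\end{equation}
In particular, $n'>3k'$ and $n'-2k'\geq q/3$. If $k'=0$, then $S'$ would be collinear, which is impossible since $n'>d$. Thus Section~\ref{sect:sublines} applies to $S'$ and $f'$, and provides a power $s$ of $p$. From now on, secants are secants of $S'$.

\medskip
\textbf{Step 2.} \emph{Choice of a point.}

By Lemma~\ref{lem:rigid}, the short secants contain at most $3sd^3n$ rigid quadruples of $S'$. Consider the points of $S'$ that satisfy Proposition~\ref{prop:sublines}(b) and, in case (a), the bound of Proposition~\ref{prop:partners}. There are at least $q/3-O(\eps^2q)\geq q/4$ of them. So one of them, say $P$, is the first point of only $O(sd^3)$ of these rigid quadruples. Let $\nu$ be the number of secants through $P$, so that
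\begin{equation}\label{eq:nu}
\nu\leq k'+1\quad\text{and}\quad\nu\leq2q/s.
\end{equation}

\medskip
\textbf{Step 3.} \emph{Counting the points on the secants through $P$.}

For a short secant $\ell$ through $P$, let $a_\ell=|S'\cap\ell|-1$, and let $y_\ell$ be the number of partners of $P$ in $S'\cap\ell$. Call a point $P'\neq P$ of $S'\cap\ell$ \emph{bad} if either $a_\ell>r_0$, or $a_\ell\geq3$ and $P'$ is not a partner of $P$. Let $x_\ell$ be the number of bad points on $\ell$.

For every bad $P'$ and every third point $P''\in S'\cap\ell$, some fourth point of $S'\cap\ell$ completes $P,P',P''$ to a rigid quadruple. This is clear if $P'$ is not a partner. If $a_\ell>r_0$, it holds because the $a_\ell-2$ choices give more than $r_0-2$ different cross-ratios. So $\ell$ contains at least $x_\ell(a_\ell-1)\geq x_\ell^2/2$ rigid quadruples beginning with $P$. By the Cauchy--Schwarz inequality and \eqref{eq:nu},
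\[
\sum_\ell x_\ell=O\bigl(\sqrt{\nu sd^3}\bigr)=O\bigl(\sqrt{qd^3}\bigr)=O(\eps q).
\]
Checking the three cases $a_\ell\leq2$, $3\leq a_\ell\leq r_0$ and $a_\ell>r_0$, we see that
\begin{equation}\label{eq:two}
a_\ell\leq r_0+x_\ell\quad\text{and}\quad a_\ell\leq2+\Bigl(1-\frac2{r_0}\Bigr)y_\ell+x_\ell.
\end{equation}

In case (b), sum the first inequality of \eqref{eq:two} over the short secants through $P$, and use Proposition~\ref{prop:sublines}(b) for the long ones. Since $2\leq r_0\leq r\leq d$, we obtain
\[
n'-1\leq r\nu+2k'+O(\eps q)\leq(r+2)k'+O(\eps q).
\]
With \eqref{eq:saturate}, this gives $n\leq(r+2)k+O(\eps q)$, as required.

In case (a), use the second inequality instead. We have $\sum_\ell y_\ell\leq q/(r_0-1)+O(\eps q)$ by the choice of $P$. Moreover, $(r_0-2)/(r_0(r_0-1))\leq1/6$, because $(r_0-3)(r_0-4)\geq0$. Hence
\[
n'-1\leq2\nu+\Bigl(2-\frac2s\Bigr)k'+\frac q6+O(\eps q).
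\]
By \eqref{eq:nu}, the first two terms add up to at most $2k'+\nu(2-k'/q)\leq4k'-k'^2/q+2$. The function $3x-x^2/q$ is increasing on $[0,q]$, so \eqref{eq:saturate} yields
\[
4\,\frac kq-\frac{k^2}{q^2}\geq\frac56-O(\eps).
\]
Since $4\cdot0.22-0.22^2=0.8316<5/6$, we conclude that $k\geq0.22\,q$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
If $C$ is not geometrically irreducible, each of its rational points lies on two fixed conjugate components. Then $|C(\F_q)|\leq d^2/4$, and $t_0(C)\geq q^2/2$. Otherwise Theorem~\ref{thm:main} applies, since $g\leq d^2$, and since $rg\leq d^2$ and $p\leq r\leq d$ when $C$ is strange. Finally, a smooth strange curve of degree at least $2$ is a conic \cite[Theorem IV.3.9]{H77}, and so has $r=2$.
\end{proof}

\section{Constructions of smooth blocking curves}\label{sect:constructions}

\subsection{Proof of Theorem~\ref{thm:square}}
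Let $q=Q^2$ be large, and let $e$ be the least even integer with $2^e\geq q^3$. We first find a smooth curve with many points, and then pull it back by a random map. A Fermat curve would serve for the first step if $Q+1$ had a divisor of the right size. To cover every $Q$, we replace power maps by Latt\`es maps, which come from isogenies of elliptic curves.

\begin{lem}\label{lem:many}
There is a smooth plane curve over $\F_q$ of degree $m=O(\sqrt{eQ})$ with at least $16eq$ rational points.
\end{lem}

\begin{proof}
Let $I=\lfloor\sqrt{Q/e}/20\rfloor$. Choose $t$ with $|t|\leq2\sqrt Q$, $p\nmid t$ and $I\mid Q+1+t$. This is possible: if $p\mid I$, the last condition implies $p\nmid t$, and otherwise one of two consecutive solutions is prime to $p$. By \cite[Theorem 4.1]{W69}, some elliptic curve $E/\F_Q$ has Frobenius endomorphism $\pi$ of trace $t$.

The separable isogeny $1+\pi$ has degree $Q+1+t$. Since $(1-\pi)(1+\pi)=1-\pi^2$, the preimage of $E(\F_Q)$ under it is $E(\F_q)$. Let $E'$ be the quotient of $E$ by a subgroup of order $I$ in $\ker(1+\pi)$. Then $1+\pi$ factors through a separable isogeny $E'\to E$ over $\F_q$, of degree $m=(Q+1+t)/I$, whose fibers above $E(\F_Q)$ consist of $\F_q$-points. Note that $18\sqrt{eQ}\leq m=O(\sqrt{eQ})$.

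On $x$-coordinates, this isogeny induces a map $\Lambda\colon\bP^1\to\bP^1$ of degree $m$. Its branch points are among those of $x\colon E\to\bP^1$, so there are at most four. The set $A=\{x(R):R\in E(\F_Q),\ 2R\neq0\}$ has $Q/2+O(\sqrt Q)$ elements, each with $m$ distinct preimages in $\F_q$.

Identify $\bP^2$ with the space of unordered pairs of points of $\bP^1$, and define $\Phi\{x,y\}=\{\Lambda(x),\Lambda(y)\}$. This morphism is given by forms of degree $m$. The pairs containing a point $a$ form a line $L_a$, and $\Phi$ maps $L_y$ to $L_{\Lambda(y)}$ by $\Lambda$.

Call a line $D$ \emph{admissible} if it is not one of the $L_a$ and contains no pair of branch points, equal or distinct. Suppose that $D$ is admissible and $\Phi\{x,y\}\in D$. Then $\Lambda$ is unramified at one of $x,y$, say $x$. The image of $d\Phi$ contains the direction of $L_{\Lambda(y)}$, which is transversal to $D$. Thus $\Phi^{-1}(D)$ is a smooth curve of degree $m$.

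All but $O(Q)$ of the $\F_Q$-lines are admissible. There are $(1/8+o(1))Q^2$ pairs of distinct elements of $A$, each lying on $Q+1$ lines over $\F_Q$. So some admissible $\F_Q$-line $D$ contains at least $Q/10$ of these pairs. Each has $m^2$ rational preimages, and $\Phi^{-1}(D)$ has at least $m^2Q/10\geq16eq$ rational points.
\end{proof}

Let $F_0$ define the curve of Lemma~\ref{lem:many}. Choose a uniformly random triple $\beta$ of ternary forms of degree $e$ over $\F_q$, and consider the form $F_0\circ\beta$ of degree $em=O(q^{1/4}(\log q)^{3/2})$.

The values of $\beta$ at representatives of any $e$ distinct rational points are independent and uniform in $\F_q^3$. So the number $Y$ of rational zeros of $F_0\circ\beta$ on a given $\F_q$-line is a sum of $e$-wise independent indicator variables, with mean $\mu\geq16eq(q^2-1)/q^3\geq8e$. For such a sum, with $e\geq4$ even, the inequality of Bellare and Rompel \cite[Lemma 2.3]{BR94} gives
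\[
\Pr(|Y-\mu|\geq\mu)\leq8\left(\frac{e\mu+e^2}{\mu^2}\right)^{e/2}\leq8\cdot2^{-e}\leq8q^{-3}.
\]
Hence all lines are blocked with probability $1-O(1/q)$.

In every characteristic, the singular ternary forms of degree $D$ are the zeros of a discriminant of degree $3(D-1)^2$ \cite{D12}. The discriminant of $F_0\circ\beta$ therefore has degree at most $3e^2m^3=o(q)$ in the coefficients of $\beta$. It is not identically zero. Indeed, the value and first derivatives of $\beta$ at a given point $P$ can be prescribed freely, and $F_0$ is smooth. So a singularity at $P$ is a condition of codimension $3$ on $\beta$, while $P$ varies in dimension $2$. By the Schwartz--Zippel lemma, $F_0\circ\beta$ defines a smooth curve with probability $1-o(1)$. Some $\beta$ thus has both properties. \qed

\subsection{Proof of Theorem~\ref{thm:all}}
Random blocking sets go back to Erd\H{o}s, Silverman and Stein \cite{ESS83}. We use a random grid, since a grid lies on explicit curves of low degree.

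Choose an integer $n$ with $\sqrt{2q\log q}\leq n\leq\sqrt{2q\log q}+2$ and $p\nmid n+2$. Fix $A\subset\F_q^*$ of size $n$, and choose $B\subset\F_q^*$ of size $n+3$ at random. A line $y=ax+b$ with $a\neq0$ misses $A\times B$ with probability at most $(1-(n-1)/q)^{n+3}<q^{-2}$. So we may fix $B$ such that all these lines meet $A\times B$.

Put $\alpha(T)=\prod_{a\in A}(T-a)$ and $\beta(T)=\prod_{b\in B}(T-b)$. For a cubic $w\in\F_q[T]$ with $w(0)\neq0$, consider the projective closure of
\[
y\,\alpha(x)w(x)=x\,\beta(y).
\]
This curve has degree $n+4$. It contains $A\times B$, $[1:0:0]$ and $[0:1:0]$, so it is blocking. Since $p\nmid n+2$, it has $n+4$ distinct points at infinity, and it is smooth there.

Suppose that $(x,y)$ is an affine singular point. The partial derivatives show that $xy\neq0$ and that
\[
(\alpha w)'(x)=\frac{\alpha(x)w(x)}{x}=\frac{\beta(y)}{y}=\beta'(y).
\]
Call this common value $\xi$. As $y$ is a root of the nonzero polynomial $T\beta'-\beta$, the value $\xi$ lies in a set of at most $n+3$ elements independent of $w$. Since $\beta$ is squarefree, $\xi\neq0$. Thus $\alpha(x)\neq0$, and
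\begin{equation}\label{eq:hermite}
w(T)\equiv\xi T/\alpha(T)\pmod{(T-x)^2}.
\end{equation}

The case $x\in\F_q$ accounts for $O(nq^3)$ cubics $w$. If $x\notin\F_q$, then \eqref{eq:hermite} also holds with $(x^q,\xi^q)$ in place of $(x,\xi)$, and the two congruences determine $w$. By Hermite interpolation, $w=W_\xi(x,x^q)$ for a rational map $W_\xi\colon\mathbb{A}^2\dashrightarrow\mathbb{A}^4$. Its coordinates have the common denominator $\alpha(x_1)^2\alpha(x_2)^2(x_1-x_2)^3$ and numerators of degree $O(n)$. The closure of its image has dimension at most $2$ and degree $O(n^2)$, so it contains $O(n^2q^2)$ points of $\F_q^4$.

In total, only $O(nq^3+n^3q^2)=o(q^4)$ of the $q^2(q-1)^2$ choices of $w$ give a singular curve. Any other choice proves the theorem. \qed

\begin{thebibliography}{dPW99}

\bibitem[AGY23]{AGY23} S. Asgarli, D. Ghioca and C. H. Yip, \emph{Plane curves giving rise to blocking sets over finite fields}, Des. Codes Cryptogr. \textbf{91} (2023); arXiv:2208.13299.

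\bibitem[AGY25]{AGY25} S. Asgarli, D. Ghioca and C. H. Yip, \emph{Blocking sets from a union of plane curves}, arXiv:2510.15332.

\bibitem[BR94]{BR94} M. Bellare and J. Rompel, \emph{Randomness-efficient oblivious sampling}, Proc. 35th IEEE Symposium on Foundations of Computer Science, 1994.

\bibitem[Dem12]{D12} M. Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. \textbf{58} (2012).

\bibitem[dPW99]{dPW99} A. A. du Plessis and C. T. C. Wall, \emph{Application of the theory of the discriminant to highly singular plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999).

\bibitem[Ent21]{E21} A. Entin, \emph{Monodromy of hyperplane sections of curves and decomposition statistics over finite fields}, Int. Math. Res. Not. (2021); arXiv:1805.05454.

\bibitem[ESS83]{ESS83} P. Erd\H{o}s, R. Silverman and A. Stein, \emph{Intersection properties of families containing sets of nearly the same size}, Ars Combin. \textbf{15} (1983).

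\bibitem[Har77]{H77} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[HK85]{HK85} A. Hefez and S. L. Kleiman, \emph{Notes on the duality of projective varieties}, Geometry today (Rome, 1984), Birkh\"auser, 1985.

\bibitem[Per01]{P01} J. V. Pereira, \emph{Vector fields, invariant varieties and linear systems}, Ann. Inst. Fourier \textbf{51} (2001).

\bibitem[Sch03]{Sch03} H. Schenck, \emph{Elementary modifications and line configurations in $\bP^2$}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem[Sti09]{St09} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem[Szi08]{Szi08} P. Sziklai, \emph{On small blocking sets and their linearity}, J. Combin. Theory Ser. A \textbf{115} (2008).

\bibitem[Szi26]{Szi26} P. Sziklai, \emph{The linearity conjecture}, arXiv:2610.30503.

\bibitem[Sz97]{Sz97} T. Sz\H{o}nyi, \emph{Blocking sets in Desarguesian affine and projective planes}, Finite Fields Appl. \textbf{3} (1997).

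\bibitem[SW12]{SW12} T. Sz\H{o}nyi and Zs. Weiner, \emph{A stability theorem for lines in Galois planes of prime order}, Des. Codes Cryptogr. \textbf{62} (2012).

\bibitem[SW14]{SW14} T. Sz\H{o}nyi and Zs. Weiner, \emph{On the stability of small blocking sets}, J. Algebraic Combin. \textbf{40} (2014).

\bibitem[Wat69]{W69} W. C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969).

\end{thebibliography}

\end{document}
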